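\documentclass[10pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{thme}{Theorem E}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Core}{\mathrm{Core}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\rist}{\mathrm{rist}}
\newcommand{\Ilhd}{\mathrm{I}^\lhd}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcV}{\mathcal{V}}

\begin{document}

\title{On subnormal subgroups and obliquity in just infinite profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reid showed that an infinite profinite group is just infinite precisely when each open subgroup contains all but finitely many open normal subgroups. We determine when `normal' can be strengthened to `subnormal': this is possible exactly for the hereditarily just infinite groups that are not virtually pro-$p$, and for an explicit family of extensions of $\bZ_p$. There is a corresponding theorem for all just infinite groups that are not virtually abelian. We also address two questions of Reid. We show that obliquity functions attain every growth rate from linear upwards, and that isomorphic open subgroups have equal index in every profinite branch group and in every just infinite group that is not virtually pro-$p$.
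\end{abstract}

\paragraph{NB} All subgroups of profinite groups are closed, all homomorphisms are continuous, and generation is meant topologically. `Not virtually pro-$p$' means not virtually pro-$p$ for any prime $p$. No bound is placed on the defect of a subnormal subgroup.

\section{Introduction}

\paragraph{Definitions} An infinite profinite group is \emph{just infinite} if its non-trivial normal subgroups are all open, and \emph{hereditarily just infinite} if each of its open subgroups is just infinite. For a subgroup $H$ of a profinite group $G$, let $\mcS_H$ be the set of subnormal subgroups of $G$ that do not lie in $H$.\\

The generalised obliquity theorem of Reid \cite[Theorem A]{Rei} states that an infinite profinite group is just infinite if and only if each open subgroup contains all but finitely many open normal subgroups. The pro-$p$ case is due to Barnea, Gavioli, Jaikin-Zapirain, Monti and Scoppola \cite[Theorem 36]{BGJMS}. For hereditarily just infinite groups, Reid also obtains finiteness for the open subgroups that are normalised by, but not contained in, a given open subgroup \cite[Corollary 2.7]{Rei}. These results underlie the later work \cite{ReiTh,ReiInv}, and are the strongest of their kind known to us. Our main theorem shows that a stronger finiteness property holds outside the virtually pro-$p$ case.

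\begin{thma}[Subnormal obliquity theorem]
For an infinite profinite group $G$, the following conditions are equivalent:

(i) either $G$ is hereditarily just infinite and not virtually pro-$p$, or $G \cong \bZ_p \rtimes C$ for a prime $p$ and a subgroup $C \le \bZ_p^\times$ of order dividing $p-1$;

(ii) $\mcS_H$ is finite for each open subgroup $H$;

(iii) $G$ has a family of open subgroups, intersecting trivially, each of which contains all but finitely many open subnormal subgroups of $G$.
\end{thma}

A general just infinite group can have non-trivial subnormal subgroups of infinite index, such as direct factors of open normal subgroups. The next theorem allows for these, and identifies the open subgroups $H$ for which the conclusion holds.

\paragraph{Definitions} Write $F(G)$ for the largest pronilpotent normal subgroup of $G$. When $G$ is just infinite, $F(G)=1$ unless $G$ is virtually pro-$p$. Following Wilson \cite{WilNH}, call a non-trivial subgroup \emph{basal} if it has finitely many conjugates and they generate their direct product.

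\begin{thmb}
Let $H$ be an open subgroup of a just infinite profinite group $G$ that is not virtually abelian. The following conditions are equivalent:

(i) $F(G) \le H$;

(ii) $G$ has a basal subgroup $B$ such that every member of $\mcS_H$ contains a conjugate of $B$.

If $G$ is hereditarily just infinite, they hold exactly when $\mcS_H$ is finite.
\end{thmb}

A normal subgroup containing a conjugate of $B$ contains the normal closure of $B$, which is open. So Theorem B includes Reid's finiteness statement for all just infinite groups that are not virtually pro-$p$. The proofs of Theorems A and B do not use that statement. They rest on a lemma about subnormal supplements (Lemma \ref{supp}) that is uniform in the defect.

\paragraph{Definition} An isomorphism from one open subgroup of $G$ to another is called a \emph{virtual automorphism} of $G$.\\

Barnea, Ershov and Weigel \cite{BEW} used virtual automorphisms to study which profinite groups occur as open subgroups of compactly generated simple groups. Theorem A gives a restriction that is reminiscent of the Thompson--Wielandt theorem for finite groups.

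\begin{thmc}
Let $G$ be hereditarily just infinite and not virtually pro-$p$. For real $t>0$, let $W_t$ be the subgroup generated by the open subnormal subgroups of index at least $t$.

(i) The $W_t$ form a base of open neighbourhoods of $1$, and each virtual automorphism of $G$ restricts to an automorphism of $W_t$ for all large $t$.

(ii) If $G$ is an open subgroup of a compactly generated locally compact group $L$, then $W_t \unlhd L$ for all large $t$. In particular $L$ is not topologically simple.
\end{thmc}

\paragraph{Definitions} We recall the quantitative notions of \cite{Rei}. Let $\Ob_G(H)$ be the intersection of $H$ with all open normal subgroups not contained in $H$. Let $\Ob^*_G(H)$ be the intersection of $H$ with all open subgroups that are normalised by $H$ and not contained in $H$. Writing $\Ilhd_n(G)$ for the intersection of the open normal subgroups of index at most $n$, put
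\[ \ob_G(n) = |G:\Ob_G(\Ilhd_n(G))|, \qquad \ob^*_G(n) = |G:\Ob^*_G(\Ilhd_n(G))|. \]

Question 1 of \cite{Rei} asks, among other things, how fast these functions can grow. They are non-decreasing, and $\ob^*_G(n) \ge \ob_G(n) \ge n$ whenever $n$ is the index of an open normal subgroup. In the following sense there is no other restriction on their growth.

\begin{thmd}
Let $f:\bN \to \bN$ be non-decreasing, with $f(n) \ge n$ for all $n$.

(i) There is a hereditarily just infinite profinite group $G$ such that
\[ \ob_G(n) \le f(n) \text{ for all } n, \qquad \limsup_{n \to \infty} \frac{\log \ob_G(n)}{\log f(n)} = 1. \]
The same statement holds with $\ob^*$ in place of $\ob$.

(ii) There is a hereditarily just infinite profinite group $G$ such that $\ob_G(n) \le f(n)^c$ and $f(n) \le \ob_G(n^c)$ for all $n \ge 2$. Here $c$ is an absolute constant.
\end{thmd}

\paragraph{Definition} A profinite group is \emph{index-stable} if isomorphic open subgroups always have the same index, and \emph{index-unstable} if not.\\

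Question 2 of \cite{Rei} asks whether an index-unstable just infinite profinite group has to be virtually abelian. Index-stability is proved there for just infinite groups with infinitely many radicals. We answer the question positively outside one class of virtually pro-$p$ groups.

\begin{thme}
(i) Every profinite branch group is index-stable.

(ii) Let $G$ be just infinite, index-unstable and not virtually abelian. Then $G$ has an open subgroup that is a finite direct power of an index-unstable hereditarily just infinite pro-$p$ group $P$ satisfying
\[ \limsup_{n \to \infty} \frac{\log \ob_P(n)}{\log n} > 1. \]
In particular, every just infinite profinite group that is not virtually pro-$p$ is index-stable.
\end{thme}

\paragraph{Remarks} We have not been able to decide whether a group $P$ as in Theorem E exists, so Question 2 of \cite{Rei} remains open in that case. Theorem D concerns growth only; it does not list the individual functions that occur, and its examples are not pro-$p$ groups.

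\section{The subnormal obliquity theorem and its consequences}

For a finite group $Q$, let $\gamma_\infty(Q)$ be the last term of its lower central series. The following lemma is in the spirit of Wielandt's theory of subnormal subgroups \cite{Wie}, although we know of no reference for it. The subgroup $A$ in the proof is chosen in much the same way as the narrow subgroups of \cite{ReiInv}.

\begin{lem}\label{supp}
Let $N$ be an open normal subgroup of a profinite group $G$. Let $R$ be the intersection of all subnormal subgroups $K$ such that $KN=G$. Then $RN/N \ge \gamma_\infty(G/N)$.
\end{lem}

\begin{proof}
Suppose first that $G$ is finite. Choose $A \unlhd G$ minimal subject to $AN/N = \gamma_\infty(G/N)$. Say a subgroup $M$ is \emph{good} if $MN=G$, $A \le M$, and every chief factor of $M$ of the form $A/B$ is centralised by $M \cap N$ but not by $M$.

The group $G$ is good. Indeed, if $A/B$ is a chief factor of $G$, then $BN \ne AN$ by minimality. Hence $B(A \cap N) \ne A$, and so $[A,N] \le A \cap N \le B$. Also $[A,G]N = AN$, so $[A,G]=A$ by minimality, and $A/B$ is not central.

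We claim that if $M$ is good, $L \unlhd M$ and $LN=G$, then $L$ is good. Since $M = L(M \cap N)$, we have:
\begin{equation}\label{nocent}
L \text{ centralises no chief factor of $M$ of the form } A/B.
\end{equation}
As $[A,L] \le A \cap L \unlhd M$, this forces $A \le L$. Now let $A/C$ be a chief factor of $L$ and put $D = \Core_M(C)$. Choose a chief factor $A/B$ of $M$ with $B \ge D$, and a chief factor $A/E$ of $L$ with $E \ge B$. Each $A/C^m$ with $m \in M$ is a chief factor of $L$, and the $C^m$ intersect in $D$. By the Jordan--H\"older theorem for groups with operators, $A/E$ is therefore $L$-isomorphic to some $A/C^m$. The group $L \cap N$ centralises $A/B$, hence $A/E$, hence $A/C^m$. Being normal in $M$, it also centralises $A/C$. If $L$ centralised $A/C$, then $[A,L]$, which is normal in $M$, would lie in $D \le B$, contrary to (\ref{nocent}). This proves the claim.

By induction on the defect, every subnormal $K$ with $KN=G$ is good. Thus $A \le R$, as required.

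In general, for each open normal subgroup $O \le N$ of $G$, let $R_O$ be the intersection of the subnormal subgroups $K \ge O$ with $KN=G$. The finite case gives $R_ON/N \ge \gamma_\infty(G/N)$. The $R_O$ are directed downwards, and their intersection is $R$ because $K = \bigcap_O KO$ for every $K$. By compactness $RN = \bigcap_O R_ON$.
\end{proof}

\begin{prop}\label{finmany}
Let $G$ be a profinite group and let $H$ be an open subgroup containing $F(G)$. There is a finite set of non-trivial subgroups of $G$, all with open normalisers, such that every member of $\mcS_H$ contains one of them.
\end{prop}

\begin{proof}
For an open normal subgroup $N$, let $F_N/N$ be the Fitting subgroup of $G/N$. The $F_N$ are directed downwards and intersect in $F(G)$, so we can fix $N$ with $F_N \le H$. For each of the finitely many $L$ with $N \le L \le G$ and $L/N$ not nilpotent, let $R_L$ be the intersection of the subnormal supplements to $N$ in $L$. Then $R_L \unlhd L$, and $R_L \ne 1$ by Lemma \ref{supp}.

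Let $K \in \mcS_H$. Then $KN/N$ is subnormal in $G/N$ and does not lie in $F_N/N$, so it is not nilpotent. Hence $K \ge R_{KN}$.
\end{proof}

The next lemma is standard; the argument for (iii) is Wilson's \cite{WilNH}.

\begin{lem}\label{basic}
Let $G$ be a just infinite profinite group.

(i) $F(G)$ is trivial or is an open pro-$p$ subgroup for some $p$.

(ii) If $G$ is not virtually abelian, every open subgroup has trivial centraliser.

(iii) If $G$ is not virtually abelian and $R_1,\dots,R_k$ are non-trivial subgroups with open normalisers, there is a basal subgroup $B$ such that each $R_i$ contains a conjugate of $B$.
\end{lem}

\begin{proof}
(i) Each Sylow subgroup of $F(G)$ is normal in $G$, so is trivial or open.

(ii) If $M$ is open and normal and $C_G(M) \ne 1$, then $M \cap C_G(M)$ is open and abelian.

(iii) We may assume $k \ge 1$. Let $M$ be an open normal subgroup normalising every $R_i$. By (ii), $R_i \cap M \ge [R_i,M] \ne 1$. The conjugates of the groups $R_i \cap M$ form a finite set of normal subgroups of $M$. Let $B$ be minimal among the non-trivial intersections of members of this set. Distinct conjugates of $B$ meet trivially, so they commute. They generate an open normal subgroup $D$, and their product is direct since $Z(D)=1$ by (ii). By (ii) again, $R_i \cap M$ fails to centralise some conjugate of $B$. It then meets that conjugate non-trivially, and so contains it by minimality.
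\end{proof}

\begin{proof}[Proof of Theorem B]
Proposition \ref{finmany} and Lemma \ref{basic}(iii) show that (i) implies (ii). If $G$ is hereditarily just infinite, then basal subgroups are open, so (ii) implies that $\mcS_H$ is finite.

Suppose (i) fails, and take $x \in F(G) \setminus H$. By Lemma \ref{basic}(i), $F(G)$ is open and pro-$p$, so its open subgroups are subnormal in $G$. Thus $\langle x \rangle O \in \mcS_H$ for every open normal subgroup $O \le F(G)$ of $G$. These groups are directed downwards and intersect in $\langle x \rangle$. If $\mcS_H$ were finite, $\langle x \rangle$ would be open. If (ii) held, one of the finitely many conjugates of $B$ would lie in $\langle x \rangle$, and the normal closure of $B$ would be abelian. Either conclusion makes $G$ virtually abelian, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Clearly (ii) implies (iii). Assume (iii). By compactness, any open subgroup $H$ contains a finite intersection of members of the family, so $\mcS_H$ has only finitely many open members. Each $K \in \mcS_H$ is the intersection of the open members $KO$, where $O$ runs over the open normal subgroups. Hence $K$ is open. This proves (ii), and also shows that every non-trivial subnormal subgroup is open.\\

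Assume (i). In the first case, $F(G)=1$ and $G$ is not virtually abelian, so (ii) follows from Theorem B. In the second case, let $K$ be a subnormal subgroup not contained in $\bZ_p$. Some $g \in K$ acts on $\bZ_p$ as a root of unity $\zeta \ne 1$ of order prime to $p$. Since $\zeta-1$ is a unit, $K \ge [\bZ_p,g,\dots,g] = \bZ_p$. So every subnormal subgroup is comparable with $\bZ_p$, and (ii) follows.\\

Finally assume (ii). By the first paragraph, non-trivial subnormal subgroups are open; in particular $G$ is just infinite. Put $F=F(G)$.

If $F=1$, then $G$ is neither virtually pro-$p$ nor virtually abelian. Let $K$ be a non-trivial normal subgroup of an open subgroup $L$, and let $M = \Core_G(L)$. Then $K \cap M \ge [K,M] \ne 1$ by Lemma \ref{basic}(ii). As $K \cap M$ is subnormal, it is open. Hence $G$ is hereditarily just infinite.

If $F \ne 1$, then $F$ is open and pro-$p$. Given $1 \ne x \in F$, choose an open subgroup $H$ with $x \notin H$. As in the previous proof, finiteness of $\mcS_H$ shows that $\langle x \rangle$ is open. So $F$ is torsion-free and has an open normal subgroup $D \cong \bZ_p$. Each $x \ne 1$ in $F$ centralises $D \cap \langle x \rangle \ne 1$, and hence centralises $D$. By Schur's theorem $F'$ is finite, hence trivial, and so $F \cong \bZ_p$. Schur's theorem also shows that $C_G(F)'$ is a finite normal subgroup of $G$, hence trivial, so $C_G(F)=F$. Thus $G/F$ is a finite subgroup of $\bZ_p^\times$. If $p=2$, then $G$ is pro-$2$ and $G=F$. If $p$ is odd, then $|G/F|$ divides $p-1$ and the extension splits by the Schur--Zassenhaus theorem.
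\end{proof}

Restricting a virtual automorphism $\theta:A \to B$ to an open subgroup of $A$ does not change the ratio $|G:B|/|G:A|$. We use this freely from now on. It shows in particular that $G$ is index-stable if and only if any given open subgroup is.

\begin{proof}[Proof of Theorem C]
(i) Each $W_t$ is open and normal. By Theorem A, any open subgroup contains $W_t$ for large $t$. Let $\theta:A \to B$ be a virtual automorphism. Restricting $\theta$ to the preimage of $\Core_G(\theta(\Core_G(A)))$, we may assume that $A$ and $B$ are subnormal. Inverting $\theta$ if necessary, we may assume that $\lambda = |G:B|/|G:A| \ge 1$.

Take $t$ with $W_t \le A \cap B$. The open subnormal subgroups of $G$ of index at least $t$ are then subnormal in $A$, and $\theta$ maps them bijectively to the open subnormal subgroups of $G$ of index at least $\lambda t$. So $\theta(W_t) = W_{\lambda t}$, and it remains to show that $\lambda=1$.

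Suppose $\lambda>1$, and put $V_k = W_{\lambda^k t}$. Then $\theta(V_k)=V_{k+1}$ and $\bigcap_k V_k=1$. Since $G$ is not virtually abelian, $X=V_0/V_j$ is non-abelian for some $j$. All the normal sections $V_k/V_{k+j}$ are isomorphic to $X$, so their centralisers in $G$ are normal subgroups of index at most $|\Aut(X)|$. These centralisers belong to the finite set $\mcS_H$, for any open $H$ of index greater than $|\Aut(X)|$. Their intersection is therefore open, and contains $V_k$ for large $k$. But then $V_k/V_{k+j}$ is abelian, a contradiction.\\

(ii) The group $L$ is generated by $G$ and finitely many further elements. Each of these induces a virtual automorphism of $G$ by conjugation, so (i) applies.
\end{proof}

\section{The growth of obliquity functions}

Our examples are iterated wreath products. Related constructions of hereditarily just infinite groups appear in \cite{WilL} and \cite{ReiInv}, and Vannacci \cite{Van} has used iterated wreath products to prescribe subgroup growth.

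\paragraph{Definitions} Put $G_0=1$. Given $G_j$, choose a non-trivial finite perfect group $T_j$ and a transitive $G_j$-set $\Omega_j$, not necessarily faithful, and put $G_{j+1} = T_j^{\Omega_j} \rtimes G_j$. Thus $G_j$ is both a subgroup and a quotient of $G_{j+1}$. In this section $G = \varprojlim G_j$, and $N_j$ is the kernel of $G \to G_j$.

\begin{lem}\label{wreath}
(i) If $K \le G$ is normalised by $N_m$ and has no fixed point in $\Omega_j$ for any $j \ge m$, then $K \ge N_m$.

(ii) Let $U_j$ be the stabiliser in $G$ of a point of $\Omega_j$. If the $U_j$ form a descending chain with trivial intersection, then $G$ is hereditarily just infinite.
\end{lem}

\begin{proof}
(i) Let $j \ge m$ and $\omega \in \Omega_j$. The image $\overline{K}$ of $K$ in $G_{j+1}$ is normalised by $T_j^{\Omega_j}$ and contains an element $x$ moving $\omega$. For $a,b$ in the copy of $T_j$ at $\omega$, we have $[a,b] = [[x,a],b] \in \overline{K}$. As $T_j$ is perfect, it follows that $N_j \le KN_{j+1}$. This holds for all $j \ge m$, so $N_m \le K$.

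(ii) Let $K \ne 1$ have open normaliser, and choose $k$ with $K \not\le N_k$. For large $j$, every conjugate of $U_j$ lies in $N_k$, so $K$ has no fixed point in $\Omega_j$. By (i), $K$ is open.
\end{proof}

\begin{proof}[Proof of Theorem D(i)]
Let $\Omega_j$ be the regular $G_j$-set. By Lemma \ref{wreath}, $G$ is hereditarily just infinite, and for every $j$:
\begin{equation}\label{dagger}
\text{a subgroup normalised by $N_j$ either lies in $N_j$ or contains $N_j$.}
\end{equation}
Take $T_j = V^t \rtimes S$, where $d=j+3$, $S = \mathrm{SL}_d(2)$, $V$ is the natural module, and $t \ge 0$ is to be chosen. Put $g=|G_j|$, $a = g|S|^g$ and $q=2^{dg}$. Then $|G_{j+1}| = aq^t$, and $\log q/\log a \to 0$ as $j \to \infty$.

Let $R/N_{j+1} = (V^t)^{\Omega_j}$, so that $|G:R|=a$. A $G$-invariant subgroup of $N_j/N_{j+1}$ that does not lie in $R/N_{j+1}$ maps onto $S^{\Omega_j}$, and so is the whole group, since $[V,S]=V$. Also $R/N_{j+1}$ is a direct sum of $t$ copies of the irreducible $G$-module $V^{\Omega_j}$, which has order $q$. Using (\ref{dagger}), we obtain the following for $g \le n \le aq^t$:
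\[ \Ilhd_n(G) = \begin{cases} N_j & \text{if } n<a, \\ R & \text{if } a \le n < aq, \\ N_{j+1} & \text{if } n \ge aq. \end{cases} \]
Each of these three groups is comparable with every normal subgroup, so $\ob_G(n)$ is $g$, $a$ or $aq^t$ respectively. Choose $t \ge 1$ maximal such that $aq^t \le f(aq)$. Then $\ob_G \le f$ on the whole interval $[|G_j|,|G_{j+1}|]$, and $\ob_G(aq) > f(aq)/q$. Since $f(aq) \ge a$, the assertion for $\ob$ follows.

For $\ob^*$, instead choose $t \ge 0$ maximal such that $aq^t \le f(a)$. By (\ref{dagger}), $\ob^*_G(n)=g$ for $g \le n<a$, and $\ob^*_G(n) \le aq^t \le f(n)$ for $a \le n \le aq^t$. The preimages in $G$ of the copies of $T_j$ at the points of $\Omega_j$ are normalised by $R = \Ilhd_a(G)$ and do not lie in $R$. For $j \ge 1$ they intersect in $N_{j+1}$. Hence $\ob^*_G(a) = aq^t > f(a)/q$.
\end{proof}

For part (ii), the sets $\Omega_j$ will grow only geometrically. We add some extra chief factors, and arrange that each of them acts trivially on the sets $\Omega_j$ until a stage determined by $f$.

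\begin{proof}[Proof of Theorem D(ii)]
Let $S = \mathrm{Alt}(5)$ and $\Lambda = 60^3$. In this proof logarithms are to base $60$. We take $\Omega_j = G_j/H_j$ for a subnormal subgroup $H_j$, starting with $H_0=1$. Given $G_j$ and $H_j$, stage $j$ of the construction is as follows. Put
\[ w_j = |\Omega_j|, \qquad n_j = 60^{w_j}|G_j:\Core_{G_j}(H_j)|, \qquad y_j = \log f(n_j) \ge w_j. \]
Say $j$ is \emph{marked} if $j=0$, or if $y_j \ge \Lambda y_i$ for the last marked $i<j$. Take $T_j = S \times S$ if $j$ is marked, and $T_j=S$ otherwise. The preimage $T_j^{\Omega_j} \rtimes H_j$ of $H_j$ maps homomorphically onto $T_j$, by evaluating the base component at the point $H_j$. Let $\beta_j$ be the first coordinate of this map. For marked $j$, let $\alpha_j$ be the second coordinate, and let $A_j = (1 \times S)^{\Omega_j} \unlhd G_{j+1}$. We also regard $\alpha_j$ and $\beta_j$ as defined on the preimages of $H_j$ in later groups.

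Say a marked $i<j$ is \emph{due} at stage $j$ if $w_{j-1} < \Lambda y_i \le w_j$. Obtain $H_{j+1}$ from the preimage of $H_j$ in $G_{j+1}$ in three steps:

(a) intersect with $\ker \beta_j$;

(b) intersect with $\ker \alpha_i$ for each $i$ due at stage $j$;

(c) if the resulting group $H$ is non-trivial, let $k$ be least such that $H$ has non-trivial image in $G_k$; provided that every marked $i<k$ has been due by stage $j$, replace $H$ by the preimage in $H$ of a maximal normal subgroup of that image.\\

All the groups involved are subnormal, so all their composition factors are isomorphic to $S$. If $w_j \le \Lambda w_{j-1}$, then at most one $i$ is due at stage $j$, by the definition of marking. Induction now gives $60w_j \le w_{j+1} \le \Lambda w_j$. Hence each marked $i$ is due at exactly one stage $r(i)>i$, and $r$ is increasing. The $n_j$ are strictly increasing, and
\begin{equation}\label{sizes}
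w_j \le \log n_j \le \log|G_{j+1}| \le 3w_j.
\end{equation}
Let $U_j$ be the preimage of $H_j$ in $G$. Fix $k$. Once every marked $i<k$ has been due, each later stage strictly reduces the image of $U_j$ in $G_k$, until that image is trivial. So $\bigcap_j U_j=1$, and $G$ is hereditarily just infinite by Lemma \ref{wreath}(ii).

Let $n_j \le n<n_{j+1}$. Each $N_i/N_{i+1}$ is a product of one or two chief factors $S^{\Omega_i}$, whose centralisers in $G$ have index $n_i$. The centralisers for $i \le j$ intersect in $N_{j+1}$, because $G_{j+1}$ has no non-trivial nilpotent normal subgroup. A normal subgroup of index at most $n$ centralises none of these factors for $i>j$, so it covers them all and contains $N_{j+1}$. Therefore $\Ilhd_n(G) = N_{j+1}$. Now let $i$ be the last marked index with $i \le j$.\\

For the upper bound, put $m = 1+\max\{j,r(i)\}$. Let $K \unlhd G$ with $K \not\le N_{j+1}$, and take $k \le j$ greatest such that $K \le N_k$. The image of $K$ in $T_k^{\Omega_k}$ is non-trivial and $G$-invariant, so it has non-trivial projection at the point $H_k$. But $U_m$ is killed by $\beta_k$, and also by $\alpha_k$ if $k$ is marked. So $K \not\le U_m$. Being normal, $K$ has no fixed point in $\Omega_l$ for $l \ge m$, and $K \ge N_m$ by Lemma \ref{wreath}(i). Since $w_j \le y_j$ and $w_{r(i)} < \Lambda^2 y_i$, we obtain
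\[ \log \ob_G(n) \le \log|G_m| \le 3w_{m-1} \le 3\Lambda^2 y_j \le 3\Lambda^2 \log f(n). \]
For $n<n_0=60$ we have $\ob_G(n)=1$.\\

For the lower bound, we check by induction that $A_i \le H_{l+1}$ for $i \le l<r(i)$. The group $A_i$ lies in the preimage of $H_l$, and is killed by $\beta_i$. For $k<i$ it has trivial image in $G_{k+1}$, and for $i<k \le l$ it lies in $H_k$; in both cases it is killed by $\beta_k$ and, if $k$ is marked, by $\alpha_k$. So it survives steps (a) and (b) of stage $l$. Step (c) applies only with $k \le i$, since $i$ has not yet been due, and then $A_i$ has trivial image in $G_k$. This completes the induction.

If $A_i$ is normal in $G_l$ and lies in $H_l$, then it acts trivially on $\Omega_l$ and so is normal in $G_{l+1}$. Hence $A_i \unlhd G_{r(i)+1}$. Its preimage in $G$ is an open normal subgroup that does not lie in $N_{i+1}$ and meets $N_{i+1}$ in $N_{r(i)+1}$. Therefore
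\[ \log \ob_G(n_j) \ge \log \ob_G(n_i) \ge \log|G_{r(i)+1}| \ge w_{r(i)} \ge \Lambda y_i \ge y_j. \]
Thus $\ob_G(n_j) \ge f(n_j)$ for every $j$. By (\ref{sizes}), $n_{j+1} \le n_j^{3\Lambda}$, so every interval $[n,n^{3\Lambda}]$ with $n \ge 2$ contains some $n_j$. The theorem follows with $c=3\Lambda^2$.
\end{proof}

\section{Isomorphisms between open subgroups}

We treat branch groups first, then pro-$p$ groups of small obliquity, and finally combine these cases with Theorem C.

\paragraph{Definitions} Let $G$ be an infinite closed group of automorphisms of a locally finite rooted tree, acting transitively on each level. The boundary $X$ of the tree is a Cantor set on which $G$ acts transitively; let $\mu$ be its invariant probability measure. The \emph{support} of $g \in G$ is the set of points of $X$ that it moves. For a vertex $v$, let $X_v$ be the cylinder of ends passing through $v$, and let $\rist(v)$ be the group of elements of $G$ supported in $X_v$. Then $G$ is a \emph{profinite branch group} if, for every level, the product of the groups $\rist(v)$ over that level is open.\\

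We will use Rubin's theorem \cite{Rub} in the following form. Call a group of homeomorphisms of a Cantor set $X$ \emph{locally dense} if, whenever $U$ is open and $x \in U$, the closure of the orbit of $x$ under the elements supported in $U$ has non-empty interior. Then every isomorphism between two locally dense groups is conjugation by a homeomorphism of $X$.

\begin{proof}[Proof of Theorem E(i)]
Let $\theta:A \to B$ be a virtual automorphism and put $c = \log(|G:B|/|G:A|)$. An open subgroup of $G$ has finitely many orbits on $X$, all of them open. Applying this to the product of the groups $A \cap \rist(v)$ over a level, we see that $A \cap \rist(v)$ has open orbits on $X_v$. So $A$ is locally dense, and likewise $B$. Hence $\theta(a) = hah^{-1}$ for some homeomorphism $h$ of $X$.

Let $Y_1,\dots,Y_k$ be the orbits of $A$, and put $\mu_i = \mu(Y_i)$. An $A$-invariant measure on $Y_i$ is unique up to a scalar, so there are $\lambda_i>0$ with $\mu(hE) = \lambda_i\mu(E)$ for Borel sets $E \subseteq Y_i$. Note that $\sum \mu_i = \sum \mu_i\lambda_i = 1$, and put $l_i = \log \lambda_i$.

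Fix a level such that every $Y_i$ and every $hY_i$ is a union of cylinders of that level. For any union $Y$ of such cylinders, let $R(Y)$ be the product of the corresponding groups $\rist(v)$. Let $N(Y,u)$ be generated by the elements of $G$ whose support lies in $Y$ and has measure at most $e^{-u}$. Then $N(X,u)$ is open, since it contains $\rist(v)$ for all sufficiently deep $v$. An element that moves a vertex $v$ moves every point of $X_v$, so $N(X,u) \le R(X) \cap A \cap B$ for large $u$. We consider only large $u$ from now on.

The components of an element of $R(X)$ have supports contained in its own. So $N(Y,u)$ is the direct product of the groups $N(X_v,u)$ over the cylinders of $Y$ at the fixed level. Since $G$ is transitive on that level,
\[ \log|R(Y):N(Y,u)| = \mu(Y)\phi(u), \quad \text{where } \phi(u) = \log|R(X):N(X,u)|. \]
Moreover $\theta(N(Y_i,u)) = N(hY_i,u-l_i)$. Computing the indices of $\theta(N(X,u))$ and $\theta^{-1}(N(X,u))$, we find that
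\begin{equation}\label{recur}
\sum_i \mu_i\lambda_i\,\phi(u-l_i) = \phi(u)+c, \qquad \sum_i \mu_i\,\phi(u+l_i) = \phi(u)-c.
\end{equation}

For a locally integrable function $\psi$ defined for large $u$, put
\[ (I\psi)(u) = \sum_i \mu_i\lambda_i \int_{-l_i}^0 \psi(u+s)\,ds, \qquad (J\psi)(u) = \sum_i \mu_i \int_{l_i}^0 \psi(u+s)\,ds. \]
These operators commute, by Fubini's theorem. They send affine functions to affine functions, multiplying the slope by $\sum \mu_i\lambda_il_i$ and $-\sum \mu_il_i$ respectively. Since $\phi$ is monotone, $I\phi$ and $J\phi$ are locally absolutely continuous. By (\ref{recur}) their derivatives are $-c$ and $c$ almost everywhere, so they are affine. Comparing the slopes of $IJ\phi$ and $JI\phi$ gives
\[ c\sum_i \mu_i(\lambda_i-1)\log\lambda_i = 0. \]
The sum is positive unless every $\lambda_i$ is $1$, and in that case (\ref{recur}) gives $c=0$ directly. So $c=0$ in all cases.
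\end{proof}

For pro-$p$ groups we use an averaging argument. The idea of obtaining an invariant filtration as the unique solution of a convex minimisation problem is borrowed from Kempf \cite{Kem}.

\paragraph{Definitions} A \emph{filtration} of an infinite profinite group $B$ is a function $v:B \to [0,\infty]$, finite on $B \setminus \{1\}$, such that $B^v_r = \{x \mid v(x) \ge r\}$ is an open subgroup for every real $r \ge 0$, and
\[ v([x,y]) \ge v(x)+v(y) \quad \text{for all } x,y \in B. \]
The groups $B^v_r$ are then normal and intersect trivially, and the finite values of $v$ form a sequence increasing to infinity. Put
\[ \phi_v(r) = \log|B:B^v_r|, \qquad D_t(v) = \int_0^t \phi_v(r)\,dr. \]

\begin{lem}\label{mid}
Let $u$ and $v$ be filtrations of $B$. There is a filtration $z$ such that
\[ B^u_r \cap B^v_r \le B^z_r \le B^u_rB^v_r \quad \text{and} \quad 2D_t(z) \le D_t(u)+D_t(v) \]
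for all $r$ and $t$. If $u \ne v$, the last inequality is strict for all $t$ in some non-empty open interval.
\end{lem}

\begin{proof}
Let $a_0<a_1<\dots$ and $b_0<b_1<\dots$ be the finite values of $u$ and $v$, and put $C_{i,j} = B^u_{a_i} \cap B^v_{b_j}$. Let $Z_r$ be the product of the $C_{i,j}$ with $a_i+b_j \ge 2r$. Then $Z_r$ lies between $B^u_r \cap B^v_r$ and $B^u_rB^v_r$. Also $[Z_r,Z_s] \le Z_{r+s}$, because $[C_{i,j},C_{k,l}] \le B^u_{a_i+a_k} \cap B^v_{b_j+b_l}$. Since the numbers $a_i+b_j$ have no accumulation point, $z(x) = \sup\{r \mid x \in Z_r\}$ is a filtration with $B^z_r=Z_r$.

Put
\[ m_{ij} = \log|C_{i,j}:C_{i+1,j}C_{i,j+1}| = \log|C_{i,j}:C_{i+1,j}| - \log|C_{i,j+1}:C_{i+1,j+1}|. \]
For fixed $i$ we have $C_{i,j}=C_{i+1,j}$ for large $j$, so telescoping gives
\begin{equation}\label{tele}
\log|C_{0,j}:C_{i,j}| = \sum_{k<i,\ l \ge j} m_{kl}.
\end{equation}
The same holds with the roles of $u$ and $v$ exchanged. In particular $\phi_u(r)$ is the sum of the $m_{ij}$ with $a_i<r$, and $\phi_v(r)$ is the sum of those with $b_j<r$.

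Adjoin to $Z_r$ the finitely many $C_{i,j}$ with $a_i+b_j<2r$, in order of decreasing $a_i+b_j$. When $C_{i,j}$ is adjoined, $C_{i+1,j}C_{i,j+1}$ is already present. So $\phi_z(r)$ is at most the sum of the $m_{ij}$ with $a_i+b_j<2r$. Integrating, and writing $x_+=\max\{x,0\}$, we obtain
\[ D_t(u)+D_t(v)-2D_t(z) \ge \sum_{i,j} m_{ij}\big((t-a_i)_+ + (t-b_j)_+ - (2t-a_i-b_j)_+\big). \]
Every term is non-negative, and a term is positive if $m_{ij}>0$ and $t$ lies strictly between $a_i$ and $b_j$. Finally, if $m_{ij}=0$ whenever $a_i \ne b_j$, then (\ref{tele}) gives $B^v_r \le B^u_r$ for all $r$, and by symmetry $u=v$.
\end{proof}

\begin{lem}\label{avg}
Let $B$ be an open normal subgroup of an infinite profinite group $G$, let $w$ be a filtration of $B$, and let $s>0$. There is a $G$-invariant filtration $u$ of $B$ such that $D_s(u) \le D_s(w)$ and each $B^u_r$ lies in the normal closure of $B^w_r$ in $G$.
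\end{lem}

\begin{proof}
Let $P_r$ and $Q_r$ be the core and the normal closure of $B^w_r$ in $G$. These groups are open, and $\bigcap_r Q_r=1$. Let $\mcK_0$ be the set of filtrations $u$ with $P_r \le B^u_r \le Q_r$ for all $r$. It contains $w$ and is $G$-invariant. It is defined inside $[0,\infty]^B$ by the commutator inequality, the conditions $u(1)=\infty$ and $u(xy^{-1}) \ge \min\{u(x),u(y)\}$, and the bounds
\[ \max\{r \mid x \in P_r\} \le u(x) \le \max\{r \mid x \in Q_r\} \qquad (x \ne 1). \]
So it is compact in the topology of pointwise convergence. Each $D_t$ is $G$-invariant and continuous on $\mcK_0$: indeed $\min\{u,t\}$ is a function on the finite group $B/P_t$, and changing it by at most $\delta$ changes $D_t(u)$ by at most $\delta\log|B:P_t|$.

Let $t_1=s,t_2,t_3,\dots$ be dense in $(0,\infty)$, and let $\mcK_k$ be the set of points of $\mcK_{k-1}$ at which $D_{t_k}$ is least. Then $\mcK = \bigcap_k \mcK_k$ is non-empty and $G$-invariant, and it suffices to show that it has only one element. Given $u,v \in \mcK$, let $z$ be as in Lemma \ref{mid}. Then $z \in \mcK_0$. By induction on $k$, we have $z \in \mcK_k$ and $D_{t_k}(z) = D_{t_k}(u) = D_{t_k}(v)$ for all $k \ge 1$. Hence $u=v$ by Lemma \ref{mid}.
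\end{proof}

\begin{prop}\label{slow}
Let $G$ be a hereditarily just infinite pro-$p$ group that is not virtually abelian. Suppose that $\ob_B(n) \le n^{1+o(1)}$ for each open subgroup $B$. Then $G$ is index-stable.
\end{prop}

\begin{proof}
Otherwise there is a virtual automorphism $\theta:A \to B$ with $B \unlhd G$ and $c = \log(|G:A|/|G:B|)>0$. Let $O$ be the intersection of the open normal subgroups of $G$ not contained in $A$. It is open, by the obliquity theorem of \cite{BGJMS,Rei}. Since $Z(O)=1$, the lower central subgroups $\gamma_m(O)$ are non-trivial, hence open. Define a filtration $v_0$ of $G$ to be $0$ outside $O$ and $m$ on $\gamma_m(O) \setminus \gamma_{m+1}(O)$. Put $\psi=\phi_{v_0}$, so that $\psi(m) \ge (m-1)\log p$. Let $\mcV$ be the set of filtrations $v$ of $G$ with
\[ \liminf_{r \to \infty} \phi_v(r)/\psi(r) \ge 1. \]

We claim that $G^v_2 \le A$ for all $v \in \mcV$. If not, then $O \le G^v_2$, so $\gamma_m(O) \le G^v_{2m}$ and $\phi_v(2m) \le \psi(m)$ for all $m$. Hence $\psi(2m) \le \frac32\psi(m)$ for large $m$. This gives $\psi(2^k) = O((3/2)^k)$, contradicting the linear lower bound on $\psi$.

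Fix $s$ with $cs \ge 2\log|G:A|+1$. Given $v \in \mcV$, we construct $v' \in \mcV$ with $D_s(v') \le D_s(v)-1$. Since $v_0 \in \mcV$ and $D_s \ge 0$, this will be a contradiction.

Let $w = v \circ \theta^{-1}$, a filtration of $B$. Then $\log|G:B^w_r| = \log|G:A \cap G^v_r|-c$. This is equal to $\phi_v(r)-c$ for $r \ge 2$, by the claim, and is at most $\phi_v(r)-c+\log|G:A|$ for all $r$. Take $u$ as in Lemma \ref{avg}, and let $v'$ be its extension by zero to $G$. As $u$ is $G$-invariant, $v'$ is a filtration of $G$, and
\[ D_s(v') \le \int_0^s \log|G:B^w_r|\,dr \le D_s(v)-cs+2\log|G:A| \le D_s(v)-1. \]

It remains to check that $v' \in \mcV$. Put $n=|B:B^w_r|$ and let $r \to \infty$. The group $B^w_r$ has at most $|G:B|$ conjugates in $G$. Each is normal of index $n$ in $B$, so contains $\Ilhd_n(B)$ with index at most $\ob_B(n)/n \le n^{o(1)}$. Their product therefore has index at least $n^{1-o(1)}$ in $B$, and it contains $B^u_r$. Thus $\phi_{v'}(r) \ge (1-o(1))\phi_v(r)$, as required.
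\end{proof}

\begin{lem}\label{power}
Let $H$ be hereditarily just infinite, index-stable and not virtually abelian. Then every finite direct power $H_1 \times \dots \times H_r$ of $H$ is index-stable.
\end{lem}

\begin{proof}
Let $\theta:A \to B$ be a virtual automorphism. We may assume that $A = A_1 \times \dots \times A_r$ with $A_i$ open in $H_i$. Then $K_i=\theta(A_i)$ is just infinite and normal in $B$. Choose $j=\sigma(i)$ such that $K_i$ projects non-trivially to $H_j$. By Lemma \ref{basic}(ii), $K_i \cap H_j \ge [K_i,B \cap H_j] \ne 1$. This intersection is normal in both $K_i$ and $B \cap H_j$, so it is open in both. After shrinking the $A_i$, we may assume that $K_i$ is an open subgroup of $H_{\sigma(i)}$. Distinct $K_i$ meet trivially, so $\sigma$ is a permutation. Now $|H_i:A_i| = |H_{\sigma(i)}:K_i|$ for every $i$, so $A$ and $B$ have the same index.
\end{proof}

\begin{proof}[Proof of Theorem E(ii)]
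By the dichotomy of Wilson \cite{WilNH} and Grigorchuk \cite[Theorem 3]{GriNH}, a just infinite profinite group either is a profinite branch group, or has an open normal subgroup that is a finite direct power $H^r$ of a hereditarily just infinite group $H$. Part (i) excludes the first case. In the second, $H$ is not virtually abelian, and it is index-unstable by Lemma \ref{power}. A virtual automorphism that preserves an open subgroup also preserves indices, so Theorem C shows that $H$ has an open pro-$p$ subgroup. By Proposition \ref{slow}, this in turn has an open subgroup $P$ for which the bound $\ob_P(n) \le n^{1+o(1)}$ fails. Then $P$ is hereditarily just infinite and index-unstable, and $P^r$ is open in $G$.
\end{proof}

\end{document}
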